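\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{thm}[Def]{Theorem}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Sol}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\El}{\operatorname{El}}
\newcommand{\Lan}{\operatorname{Lan}}
\newcommand{\colim}{\operatorname*{colim}}

\title{Flat and filtered colimits via solution sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

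\begin{document}

\begin{abstract}
Lack and Tendas showed that flat weighted colimits reduce to filtered colimits over many bases of enrichment, among them $\mathbf{Cat}$ and $\mathbf{SSet}$, and to filtered and absolute colimits over the locally dualizable bases, among them $\mathbf{Ab}$. We derive both theorems from one short argument: a flat weight determines a left exact set-valued functor for which the representables form a solution set. The proof does not use one of the axioms for locally dualizable bases. It also shows that flat colimits in DG-categories are generated by filtered and absolute ones.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Govorov and Lazard \cite{Gov65,Laz69}, the flat modules over a ring are the filtered colimits of finitely generated free modules. In the same way, the flat presheaves of sets are the filtered colimits of representables. For this reason accessible categories can be approached equally well through flat presheaves or through filtered colimits \cite{AR94}.

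Over a base of enrichment $\V$ the two approaches diverge. Kelly \cite{Kel82b} defined a weight $M\colon\C\op\to\V$ to be flat when $M*-\colon[\C,\V]\to\V$ preserves finite weighted limits, and left open whether every such weight is a filtered colimit of representables. This fails for $\V=\mathbf{Ab}$, where direct sums are flat colimits. There are accordingly two notions of accessible $\V$-category: one is based on flat colimits \cite{BQ96,BQR98}, and the other, called conical, on filtered ones.

Lack and Tendas \cite{LT22} settled the comparison for two large classes of bases. For a regular cardinal $\alpha$, their results are as follows.
\begin{enumerate}
\item[(A)] If $\V_0(I,-)$ is weakly cocontinuous and weakly strong monoidal, then $\alpha$-flat colimits reduce to $\alpha$-filtered ones, and the two notions of $\alpha$-accessibility coincide \cite[Theorems 3.13 and 3.14]{LT22}.
\item[(B)] If $\V$ is locally dualizable, the same holds once finite direct sums and copowers by dualizable generators are added \cite[Theorems 4.18 and 4.19]{LT22}.
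\end{enumerate}

\emph{Our purpose is to give a single short proof of {\rm(A)} and {\rm(B)}, in their full generality.}

The original proof of (A) starts from the fact that every map $I\to M*H$ is a simple tensor. It then makes three computations with weighted limits, to show that the category of elements of $M$ is filtered and that the resulting map into $M$ is surjective and injective on generators. The last of these needs a specially constructed weight. The proof of (B) adds a calculus of dual pairs and a different argument for invertibility.

We look instead at the ordinary functor
\[
F=\V_0(I,M*-)\colon[\C,\V]_0\longrightarrow\Set .
\]
Flatness makes $F$ left exact, and the statement about simple tensors says that the representables are a solution set for $F$. A left exact functor is a filtered colimit of functors represented by the members of any solution set. Evaluating this colimit at a power of a representable gives the theorem. No auxiliary weight and no calculation with dual pairs is involved.

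The principle about solution sets is classical. It underlies Grothendieck's criterion for pro-representability \cite{Gro60} and Freyd's adjoint functor theorem \cite[V.6]{ML98}. From \cite{LT22} we take the idea of using simple tensors, and the passage by Kan extension to a domain with enough absolute colimits. The evaluation at powers appears in \cite[Remark 3.11]{LT22}, for the special case where $\V_0(I,-)$ is cocontinuous and strong monoidal; our observation is that flatness makes it available in general. The lifting argument used for (B) goes back to Lazard, and has been used in abelian settings by Bak \cite{Bak}; see also \cite{OR70} and \cite[Section 2.2]{Ste23}. None of the results of \cite{LT22} is assumed in our proofs of (A) and (B).

Section~\ref{sec:A} contains the main argument and proves (A), and Section~\ref{sec:B} proves (B). The other two sections are supplements on which these proofs do not depend. In Section~\ref{sec:rep} we recover the further characterizations of flat weights given in \cite{LT22}. In Section~\ref{sec:DG} we show that, for a class of bases including chain complexes, flat colimits are generated by filtered and absolute colimits; this was left open in \cite[Section 6.2]{LT22}. We do not revisit the counterexample for $G$-sets or the theory of protofiltered colimits.

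\section{Notation and background}

Fix a regular cardinal $\alpha$ and a symmetric monoidal closed category $\V=(\V_0,\otimes,I)$ that is locally $\alpha$-presentable as a closed category. Thus $\V_0$ is locally $\alpha$-presentable, and the class $\V_\alpha$ of its $\alpha$-presentable objects contains $I$ and is closed under $\otimes$. A \emph{strong generator} is a set of objects whose hom-functors jointly reflect isomorphisms.

A \emph{weight} is a $\V$-functor $M\colon\C\op\to\V$ with $\C$ small. We write $M*H$ for weighted colimits, $\{M,H\}$ for weighted limits, and $X\cdot A$ for copowers. Filtered colimits in a $\V$-category are understood as conical colimits in the enriched sense. The two kinds of representable are $Yc=\C(-,c)$ and $h^c=\C(c,-)$. We use the following isomorphisms from \cite[Chapters 3 and 4]{Kel82a}:
\begin{gather}
M*h^c\cong Mc,\qquad Yc*H\cong Hc,\qquad M*Y\cong M,\notag\\
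(N*G)*H\cong N*(G(-)*H),\label{eq:assoc}\\
(\Lan_{J\op}M)*K\cong M*KJ.\label{eq:lan}
\end{gather}
In \eqref{eq:assoc}, $G$ is a diagram of weights for which each $Gb*H$ exists. In both \eqref{eq:assoc} and \eqref{eq:lan}, one side exists exactly when the other does.

The category of elements $\El(M)$ has as objects the pairs $(c,y\colon I\to Mc)$. A morphism $(c,y)\to(c',y')$ is a map $f\colon c\to c'$ in $\C_0$ with $(Mf)y'=y$. Regarding each $y$ as a map $Yc\to M$, we obtain a canonical map
\[
\varphi\colon\colim_{(c,y)\in\El(M)}Yc\longrightarrow M .
\]

\begin{Def}[\cite{Kel82b}]
A weight is \emph{$\alpha$-small} if its domain has fewer than $\alpha$ objects, and both the hom-objects of the domain and the values of the weight lie in $\V_\alpha$. A weight $M$ is \emph{$\alpha$-flat} if $M*-\colon[\C,\V]\to\V$ preserves $\alpha$-small weighted limits. It is \emph{Cauchy} if $M*-$ preserves all limits.
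\end{Def}

The $\alpha$-small limits include the $\alpha$-small conical limits and the powers by objects of $\V_\alpha$. Representables, Cauchy weights, and the weights for $\alpha$-filtered colimits are $\alpha$-flat, and an $\alpha$-flat colimit of $\alpha$-flat weights is $\alpha$-flat \cite{Kel82b}. Cauchy colimits are absolute, that is, preserved by every $\V$-functor. The Cauchy weights are exactly the small projective ones, namely those $M$ for which $[\C\op,\V](M,-)$ is cocontinuous; see \cite{Str83} and \cite[Section 6]{KS05}.

\begin{Def}[\cite{BQR98,LT22}]
Let $\A$ have $\alpha$-flat colimits. An object $A$ is \emph{$\alpha$-presentable} if $\A(A,-)$ preserves them. The $\V$-category $\A$ is \emph{$\alpha$-accessible} if each of its objects is an $\alpha$-flat colimit of objects from a fixed small set of $\alpha$-presentable ones. Putting ``filtered'' for ``flat'' throughout defines \emph{conically $\alpha$-presentable} and \emph{conically $\alpha$-accessible}.
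\end{Def}

\section{When filtered colimits suffice}\label{sec:A}

We begin with a fact about ordinary categories. Let $F\colon\K\to\Set$ be a functor on a complete category. A small full subcategory $\Sol$ is a \emph{solution set} for $F$ if every $x\in FH$ has the form $(Fz)y$ with $S\in\Sol$, $y\in FS$ and $z\colon S\to H$. Write $\E$ for the category of pairs $(S\in\Sol,\,y\in FS)$, in which a morphism $(S,y)\to(S',y')$ is a map $u\colon S'\to S$ with $(Fu)y'=y$.

\begin{lem}\label{lem:sol}
Let $\Sol$ be a solution set for $F$.
\begin{enumerate}
\item If $F$ preserves the limits of $\alpha$-small diagrams in $\Sol$, then $\E$ is $\alpha$-filtered.
\item If $F$ preserves the pullbacks $S\times_HS'$ with $S,S'\in\Sol$, or if $H\in\Sol$, then the map
\[
\colim_{(S,y)\in\E}\K(S,H)\longrightarrow FH,\qquad [z]\longmapsto(Fz)y,
\]
is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An $\alpha$-small diagram in $\E$ is a diagram in $\Sol$ with a compatible family of elements. This family is an element of $FL$, where $L$ is the limit of the diagram in $\K$. Writing that element as $(Fz)y$ gives a cocone in $\E$.

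(2) Surjectivity is the solution set condition. If $(Fz)y=(Fz')y'$, then $(y,y')$ is an element of $F(S\times_HS')$, and so equals $(Fw)y''$ for some $w=(u,u')\colon S''\to S\times_HS'$. Hence $[z]=[zu]=[z'u']=[z']$. If instead $H\in\Sol$, then $[z]$ is the class of $1_H$ at $(H,(Fz)y)$, so it is determined by $(Fz)y$.
\end{proof}

For $H\colon\C\to\V$, let $\rho_c\colon Mc\otimes Hc\to M*H$ be the coprojections. We consider the following condition on a weight $M$.
\begin{enumerate}
\item[(S)] For every $H$, each map $x\colon I\to M*H$ is a \emph{simple tensor}: $x=\rho_c\circ(y\otimes z)$ for some $c\in\C$, $y\colon I\to Mc$ and $z\colon I\to Hc$.
\end{enumerate}
Viewing $y$ as a map $Yc\to M$ and $z$ as a map $h^c\to H$, we have
\begin{equation}\label{eq:simple}
\rho_c\circ(y\otimes z)=(M*z)\circ y=(y*H)\circ z .
\end{equation}
The next proposition holds over any base, and is the heart of the paper.

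\begin{prop}\label{prop:key}
If $M$ is $\alpha$-flat and satisfies {\rm(S)}, then $\El(M)$ is $\alpha$-filtered and $\varphi$ is invertible.
\end{prop}

\begin{proof}
The functor $F=\V_0(I,M*-)\colon[\C,\V]_0\to\Set$ preserves $\alpha$-small limits. By (S) and \eqref{eq:simple}, the representables $h^c$ form a solution set for it. Since $Fh^c\cong\V_0(I,Mc)$, the category $\E$ is $\El(M)$, which is therefore $\alpha$-filtered by Lemma~\ref{lem:sol}(1).

Take $X\in\V_\alpha$ and $d\in\C$, and let $H=[X,h^d-]$ be the power of $h^d$ by $X$. With colimits taken over $(c,y)\in\El(M)$, we have
\begin{align*}
\V_0(X,\colim\C(d,c))&\cong\colim\V_0(X,\C(d,c))&&\text{as $X$ is $\alpha$-presentable,}\\
&\cong\colim\,[\C,\V]_0(h^c,H)&&\text{by Yoneda,}\\
&\cong\V_0(I,M*H)&&\text{by Lemma~\ref{lem:sol}(2),}\\
&\cong\V_0(X,Md)&&\text{as $M*-$ preserves the power $H$.}
\end{align*}
The composite sends the class of $g\colon X\to\C(d,c)$ at $(c,y)$ to $y_d\circ g$, so it is $\V_0(X,\varphi_d)$. The $\alpha$-presentable objects form a strong generator, and hence each $\varphi_d$ is invertible.
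\end{proof}

For the rest of this section we impose the hypotheses of (A):
\begin{enumerate}
\item[(a)] for each small diagram $T$ in $\V_0$, the map $\colim\V_0(I,T-)\to\V_0(I,\colim T)$ is surjective;
\item[(b)] each map $I\to X\otimes X'$ is of the form $y\otimes z$, with $y\colon I\to X$ and $z\colon I\to X'$.
\end{enumerate}
They hold for instance in $\Set$, $\mathbf{Pos}$, $\mathbf{Cat}$ and $\mathbf{SSet}$.

\begin{thm}\label{thm:weightsA}
The $\alpha$-flat weights are exactly the $\alpha$-filtered colimits of representables. For such a weight $M$, the category $\El(M)$ is $\alpha$-filtered and $\varphi$ is invertible.
\end{thm}

\begin{proof}
An $\alpha$-filtered colimit of representables is $\alpha$-flat over any base. For the rest it is enough to check (S), which we do as in \cite[Lemma 3.5]{LT22}. The object $M*H$ is the coequalizer of a pair of maps into $\sum_cMc\otimes Hc$. Applying (a) to this coequalizer and then to the coproduct, we see that any $I\to M*H$ factors through some $\rho_c$. Now use (b).
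\end{proof}

\begin{thm}\label{thm:A}
Let $\A$ be a $\V$-category.
\begin{enumerate}
\item All $\alpha$-flat colimits exist in $\A$ if and only if all $\alpha$-filtered colimits do. In that case, a $\V$-functor with domain $\A$ preserves the former if and only if it preserves the latter.
\item $\A$ is $\alpha$-accessible if and only if it is conically $\alpha$-accessible.
\end{enumerate}
\end{thm}

\begin{proof}
Every $\alpha$-filtered colimit is $\alpha$-flat. Conversely, for $\alpha$-flat $M$ and any diagram $H$, Theorem~\ref{thm:weightsA} and \eqref{eq:assoc} give $M*H\cong\colim_{(c,y)\in\El(M)}Hc$, each side existing when the other does. This proves (1). Applied to $\A(A,-)$, part (1) shows that the two notions of $\alpha$-presentable object agree. Since the filtered diagram above uses only the objects $Hc$, part (2) follows.
\end{proof}

\begin{rem}
Pointed sets, one of the examples in \cite{LT22}, satisfy (b) but satisfy (a) only for non-empty diagrams. This is all that the proof of Theorem~\ref{thm:weightsA} uses when $\C$ is non-empty. Theorem~\ref{thm:A} then holds for non-empty $\A$, because the colimit of the empty diagram is obtained by splitting a zero idempotent. The empty $\V$-category is a real exception over this base, since zero objects are absolute colimits.
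\end{rem}

\section{When absolute colimits must be added}\label{sec:B}

In this section we replace (a) and (b) by the following assumptions:
\begin{enumerate}
\item[(i)] $\V_0$ has finite direct sums;
\item[(ii)] $I$ is finitely presentable and regular projective;
\item[(iii)] $\V_0$ has a strong generator $\G$ consisting of dualizable objects.
\end{enumerate}
Examples are commutative monoids, and modules or graded modules over a commutative ring. The locally dualizable categories of \cite[Definition 4.3]{LT22} satisfy (i)--(iii) and a fourth axiom, which we shall not need.

If $Q$ has dual $Q^*$, then $\V_0(Q,-)\cong\V_0(I,Q^*\otimes-)$. So dualizable objects are finitely presentable and regular projective. In particular $\V$ is locally finitely presentable as a closed category, and $\alpha$ may be any regular cardinal. Finite direct sums and copowers by objects of $\G$ are Cauchy colimits. We call a $\V$-category \emph{$\G$-additive} if it has them.

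\begin{lem}\label{lem:B}
If $\C$ is $\G$-additive, every weight $M\colon\C\op\to\V$ satisfies {\rm(S)}.
\end{lem}

\begin{proof}
Since $Y$ preserves Cauchy colimits, a finite sum of representables is representable. Likewise $Y(Q\cdot c)\cong Q\cdot Yc$ for $Q\in\G$, and this presheaf represents $N\mapsto\V_0(Q,Nc)$. The presheaves $Y(Q\cdot c)$ are therefore regular projective and form a strong generator of $[\C\op,\V]_0$.

Let $e\colon R\to M$ be the canonical map from the coproduct of these generators, indexed by all their maps to $M$. Then $e$ is a regular epimorphism. Indeed, write $e=mq$, where $q$ is the coequalizer of the kernel pair of $e$. A map from a generator to $M$ lifts along $e$, and hence along $m$. Two such lifts along $m$ lift further along $q$, to a pair that factors through the kernel pair, and so they are equal. Thus $m$ is invertible.

The functor $-*H$ preserves colimits. So $e*H$ is a regular epimorphism, and $R*H$ is the filtered colimit of the objects $R'*H$, where $R'$ ranges over the finite subsums of $R$. By (ii), any $x\colon I\to M*H$ factors through some $R'*H$. As $R'$ is representable, $x$ is a simple tensor by \eqref{eq:simple}.
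\end{proof}

\begin{prop}\label{prop:B}
Let $M\colon\C\op\to\V$ be $\alpha$-flat, and let $H\colon\C\to\B$ be a $\V$-functor into a small $\G$-additive $\V$-category. There is an $\alpha$-filtered diagram $T$ in $\B$ such that $M*KH\cong\colim KT$ for every $\V$-functor $K$ with domain $\B$, each side existing when the other does.
\end{prop}

\begin{proof}
Put $M'=\Lan_{H\op}M$, so that $M'*K\cong M*KH$ by \eqref{eq:lan}. Restriction along $H$ preserves limits, so $M'$ is $\alpha$-flat. By Lemma~\ref{lem:B} and Proposition~\ref{prop:key}, $M'$ is an $\alpha$-filtered colimit $\colim YT$. Now apply \eqref{eq:assoc}.
\end{proof}

Let $\D\subseteq[\C\op,\V]$ be the closure of the representables under finite direct sums and $\G$-copowers. It is essentially small. Its objects are the finite direct sums of presheaves $X\cdot Yc$, where $X$ is a tensor product of finitely many objects of $\G$.

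\begin{thm}\label{thm:weightsB}
The $\alpha$-flat weights on $\C$ are exactly the $\alpha$-filtered colimits of objects of $\D$.
\end{thm}

\begin{proof}
Such colimits are $\alpha$-flat. For the converse, apply Proposition~\ref{prop:B} with $H$ the Yoneda embedding $\C\to\D$ and $K$ the inclusion of $\D$ in $[\C\op,\V]$.
\end{proof}

\begin{thm}\label{thm:B}
Let $\A$ be a $\V$-category.
\begin{enumerate}
\item All $\alpha$-flat colimits exist in $\A$ if and only if $\A$ is $\G$-additive and has $\alpha$-filtered colimits. In that case, a $\V$-functor with domain $\A$ preserves $\alpha$-flat colimits if and only if it preserves $\alpha$-filtered ones.
\item $\A$ is $\alpha$-accessible if and only if it is $\G$-additive and conically $\alpha$-accessible.
\end{enumerate}
\end{thm}

\begin{proof}
Cauchy colimits and $\alpha$-filtered colimits are $\alpha$-flat. Conversely, if $\A$ is $\G$-additive, any small set of objects has an essentially small closure $\B$ under finite direct sums and $\G$-copowers. Proposition~\ref{prop:B} turns each $\alpha$-flat colimit of objects from that set into an $\alpha$-filtered colimit of objects of $\B$, compatibly with all $\V$-functors out of $\A$. This proves (1).

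It follows that the two notions of $\alpha$-presentable object agree. These objects are closed under finite direct sums and $\G$-copowers, since $\A(A\oplus A',-)\cong\A(A,-)\oplus\A(A',-)$ and $\A(Q\cdot A,-)\cong Q^*\otimes\A(A,-)$. So if the given set consists of $\alpha$-presentable objects then so does $\B$, and (2) follows.
\end{proof}

\section{When only limits of representables are preserved}\label{sec:rep}

The proofs of (A) and (B) are now complete. Propositions 3.12, 4.14 and 4.16 of \cite{LT22} say in addition that flatness can be tested on limits of representables. We recover this by looking at which limits were used above.

\begin{prop}\label{prop:conical}
Assume {\rm(i)--(iii)}, and let $\C$ be $\G$-additive. For $M\colon\C\op\to\V$ the following are equivalent:
\begin{enumerate}
\item $M$ is $\alpha$-flat;
\item $M*-$ preserves $\alpha$-small conical limits of representables;
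\item $\El(M)$ is $\alpha$-filtered.
\end{enumerate}
When they hold, $\varphi$ is invertible.
\end{prop}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Lemmas~\ref{lem:B} and~\ref{lem:sol}(1). Given (3), consider the four isomorphisms in the proof of Proposition~\ref{prop:key}, with $X\in\G$. The third holds because $H\cong h^{X\cdot d}$ is representable, and the fourth because $[X,-]\cong X^*\otimes-$. Thus $\varphi$ is invertible, and (1) follows.
\end{proof}

The remaining statement is a case of the soundness of $\alpha$-small weights, which is recorded for every base in \cite[Examples 3.6]{LT23}. We include a direct proof of the case we need. Call a presheaf \emph{$\alpha$-free} if it is a coproduct of fewer than $\alpha$ presheaves $X\cdot Yc$ with $X\in\V_\alpha$. For any presheaf $P$, let $P^\vee=\{P,h\}\in[\C,\V]$, so that $P^\vee c\cong[\C\op,\V](P,Yc)$.

\begin{lem}\label{lem:free}
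Suppose that $M*-$ preserves $\alpha$-small weighted limits of representables. Then it preserves $\lim_kP_k^\vee$ for every $\alpha$-small conical diagram $(P_k)$ of $\alpha$-free presheaves.
\end{lem}

\begin{proof}
The comparison map $\theta_P\colon M*\{P,h\}\to\{P,M\}$ is natural in $P$, and both $\{-,h\}$ and $\{-,M\}$ send colimits to limits. It therefore suffices to show that $\theta_P$ is invertible for each $P_k$ and for $\colim_kP_k$. Each of these is the coequalizer $P$ of a pair of maps between $\alpha$-free presheaves,
\[
u,v\colon\textstyle\sum_jZ_j\cdot Yd_j\rightrightarrows\sum_iX_i\cdot Yc_i .
\]
The pair is given by maps $u_j,v_j\colon Z_j\to\sum_iX_i\otimes\C(d_j,c_i)$. As $Z_j$ is $\alpha$-presentable, both factor through $\sum_iX_i\otimes W_{ji}$ for suitable maps $W_{ji}\to\C(d_j,c_i)$ with $W_{ji}\in\V_\alpha$.

Let $\B$ be the $\V$-category whose objects are the indices $j$ and $i$, with $\B(b,b)=I$, $\B(j,i)=W_{ji}$, and all other homs initial. The chosen maps define $K\colon\B\to\C$ with $Kj=d_j$ and $Ki=c_i$. The factorizations define a pair $\sum_jZ_j\cdot\B(-,j)\rightrightarrows\sum_iX_i\cdot\B(-,i)$, whose coequalizer $N$ is an $\alpha$-small weight. The cocontinuous functor $-*YK$ takes this pair to $u,v$, so $P\cong N*YK$. Hence $\theta_P$ is the comparison map for the $\alpha$-small limit of representables $\{N,hK\op\}$, and is invertible.
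\end{proof}

\begin{prop}
Assume either {\rm(a)} and {\rm(b)}, or {\rm(i)--(iii)}. A weight $M$ is $\alpha$-flat as soon as $M*-$ preserves $\alpha$-small weighted limits of representables.
\end{prop}

\begin{proof}
Under (a) and (b), condition (S) holds. The proof of Proposition~\ref{prop:key} uses only that $M*-$ preserves $\alpha$-small conical limits of representables, the powers $H=[X,h^d-]$, and the pullbacks of cospans $h^c\to H\leftarrow h^{c'}$. The first two kinds are preserved by hypothesis. Each such cospan is obtained by applying $(-)^\vee$ to a span $Yc\leftarrow X\cdot Yd\to Yc'$, so Lemma~\ref{lem:free} covers the third. Thus $M$ is an $\alpha$-filtered colimit of representables.

Under (i)--(iii), let $J\colon\C\to\D$ be the Yoneda embedding and $M'=\Lan_{J\op}M$. The objects $D$ of $\D$ are $\alpha$-free, and $\D(D,J-)\cong D^\vee$. By \eqref{eq:lan} and Lemma~\ref{lem:free}, $M'*-$ preserves $\alpha$-small conical limits of representables. By Proposition~\ref{prop:conical}, $M'$ is an $\alpha$-filtered colimit of representables. So its restriction $M$ is an $\alpha$-filtered colimit of objects of $\D$, and is $\alpha$-flat.
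\end{proof}

\section{When the unit is not projective}\label{sec:DG}

Finally, let $\V$ be locally finitely presentable as a closed category, with finite direct sums and a strong generator $\G$ of dualizable regular projective objects. We no longer ask that $I$ be projective. Chain complexes of abelian groups are an example, with $\G$ the shifts of the cone of $1_{\mathbb Z}$. So is each of the bases introduced in \cite[Section 6.1]{LT22}.

\begin{thm}
All $\alpha$-flat colimits exist in a $\V$-category $\A$ if and only if all Cauchy colimits and all $\alpha$-filtered colimits do. In that case, a $\V$-functor with domain $\A$ preserves $\alpha$-flat colimits if and only if it preserves $\alpha$-filtered ones.
\end{thm}

\begin{proof}
Only the two ``if'' statements need proof. Let $M$ be $\alpha$-flat and $L\colon\C\to\A$ a diagram. Taking a Kan extension as in Proposition~\ref{prop:B}, we may suppose that $\C$ is $\G$-additive.

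Let $Q\in\G$. Its dual $Q^*$ is finitely presentable because $I$ is. It is also regular projective, being a retract of $Q^*\otimes Q\otimes Q^*$, which represents $\V_0(Q,Q\otimes Q\otimes-)$. For $H\colon\C\to\V$, a map $x\colon I\to(Q\cdot M)*H\cong Q\otimes(M*H)$ transposes to a map $Q^*\to M*H$. The proof of Lemma~\ref{lem:B}, with $Q^*$ in place of $I$, factors the transpose through $y*H$ for some $y\colon Yc\to M$. So $x$ factors through $(Q\cdot y)*H$, and the domain $Q\cdot Yc$ of $Q\cdot y$ is representable. Thus the $\alpha$-flat weight $Q\cdot M$ satisfies (S). By Proposition~\ref{prop:key} it is an $\alpha$-filtered colimit of representables.

Now regard $\G$ as a full sub-$\V$-category of $\V$, with inclusion $K$. The $\V$-functors $[Q,-]$ for $Q\in\G$ are cocontinuous and jointly conservative. By \cite[Theorem 5.26]{Kel82a}, it follows that $X\mapsto[K-,X]$ is an equivalence $\V\simeq[\G\op,\V]$, with inverse $-*K$. The weight $N=[K-,I]$ corresponds to the small projective object $I$. So $N$ is Cauchy and $N*K\cong I$. Therefore $M\cong N*(K(-)\cdot M)$, and \eqref{eq:assoc} gives
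\[
M*L\cong N*\bigl((K(-)\cdot M)*L\bigr).
\]
The right-hand side is a Cauchy colimit of $\alpha$-filtered colimits. It exists in $\A$, and is preserved by every $\V$-functor that preserves $\alpha$-filtered colimits.
\end{proof}

\end{document}
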